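\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{titlepage}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{1.5cm}

\begin{center}
{\huge Heavy Hadron Fragmentation Functions:\\[.3cm]
Two-Loop Soft Factor and\\[.3cm] Running Power Correction}
\end{center}

\vspace{1.5cm}

\begin{abstract}
Fragmentation functions for charmed and bottom hadrons are usually built by
convoluting a perturbative function with a fixed non-perturbative one. Both
factors are improved here. The soft part of the perturbative function is
evaluated at two loops. It exceeds the $B$ decay shape function, to which it was
believed to be equal, by $\alpha_s^2C_FC_A/4$. This corrects the N$^3$LL
resummation and resolves a discrepancy dating from 2012. The leading
$\Lambda/m$ correction is then derived for all parent partons, using soft
factorization and the planar limit. It contains a hadronic parameter which runs
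as $\alpha_s^{C_A/\beta_0}$, and whose coefficient function is given in closed
form to order $\alpha_s$.
\end{abstract}

\end{titlepage}

\section{Introduction}

The production of charmed and bottom hadrons at large transverse momentum is
described by massless hard cross sections and by fragmentation functions (FF).
Since the mass $m$ of the heavy quark $Q$ exceeds the hadronic scale $\Lambda$,
a large part of each FF can be calculated \cite{mn}. Cacciari, Greco, Rolli and
Tanzini \cite{cgrt} constructed a complete next-to-leading order (NLO) set for
$D$ and $D^*$ mesons from the ansatz
\begin{equation}
D_i^H(z,\mu)=D_i(z,\mu)\otimes D_{np}^H(z).
\label{ansatz}
\end{equation}
Here $D_i$ is the perturbative FF of the parton $i$ into $Q$, while $D^H_{np}$
is fitted to data and assumed not to depend on $i$.

The first factor is now known at NNLO \cite{nnlo}, and eq.~(\ref{ansatz}) is
used with NNLL resummation \cite{fits}. The logarithms of $1-z$ have been
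resummed to N$^3$LL in Ref.~\cite{ffkm}, within the heavy quark effective theory
(HQET) \cite{jr,neubert}. That analysis relies on the statement
\cite{gardi,neubert} that the soft part of $D_Q$ is equal, to all orders, to the
partonic shape function of $B$ decays. However, the two-loop matching
coefficient extracted with this identity differs by
$4\pi^2C_FC_A(\alpha_s/4\pi)^2$ from the one obtained from amplitudes
\cite{fpy} (see also \cite{hpps}). The discrepancy was reported as unresolved in
Ref.~\cite{fmpy}, and we know of no later explanation.

Much less is known about the second factor. HQET \cite{jr} and renormalon
\cite{renormalon} analyses suggest that its normalized moments are
$1-(N-1)a/m+\dots$, with $a$ a constant of order $\Lambda$. On the other hand,
it has recently been found that linear power corrections to massless event
shapes and energy correlators carry an anomalous dimension \cite{anomalous}. We
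are not aware of a corresponding result for heavy quark fragmentation.

In this paper we address both problems. We first calculate the two-loop
difference between the fragmentation and decay soft functions. It does not
vanish, and it accounts exactly for the discrepancy. We then derive the
$\Lambda/m$ term of the FFs, summed over hadron species, and show that $a$ is not
a constant. We obtain its leading logarithmic dependence on $m$ and its complete
dependence on $N$ at order $\alpha_s$.

The second part builds on three earlier ideas. The drag exerted on a heavy quark
by its colour partner is familiar from the string model \cite{ns}. Linear
corrections were written as momentum shifts, at the level of one dressed gluon,
in the study of top production of Ref.~\cite{mmno}. That soft radiation makes
such corrections run is the idea of Refs.~\cite{anomalous}.

\section{Theoretical framework}

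We use the moments $D_i(N,\mu)=\int_0^1dz\,z^{N-1}D_i(z,\mu)$ in the
$\overline{MS}$ scheme, with $d=4-2\epsilon$. The mass $m$ is the pole mass,
there are $n_l$ massless flavours, and $\beta_0=11C_A/3-4T_Fn_l/3$. In the
operator definition of the FFs \cite{cs} the parent parton is accompanied by an
outgoing Wilson line along a light-like vector $n$, and $z$ is the fraction of
the momentum component $n\cdot p$ carried by the observed particle.

We denote the momentum of $Q$ by $mv$ and work in its rest frame. A gluon of
momentum $k$ has there an energy $\omega$ and forms an angle $\theta$ with $n$,
and we set
\begin{equation}
x=\frac{1-\cos\theta}{2}=\frac{n\cdot k}{2\,(n\cdot v)(v\cdot k)} .
\label{x}
\end{equation}
The NLO initial conditions are \cite{mn}
\begin{align}
D_Q(z,\mu)&=\delta(1-z)+\frac{\alpha_sC_F}{2\pi}\left[\frac{1+z^2}{1-z}
\left(\ln\frac{\mu^2}{m^2(1-z)^2}-1\right)\right]_+ ,\label{DQ}\\
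D_g(z,\mu)&=\frac{\alpha_sT_F}{2\pi}\left[z^2+(1-z)^2\right]
\ln\frac{\mu^2}{m^2},\label{Dg}
\end{align}
and the other components start at order $\alpha_s^2$.

\bigskip
We begin with the perturbative factor. At large $N$, leaving aside heavy quark
loops, which play no role here, it factorizes as \cite{gardi,neubert}
\begin{align}
D_Q(N,\mu)&=C(m,\mu)\,S_{\rm frag}(N/m,\mu),\label{fact}\\
S_{\rm frag}(s)&=\frac1{N_c}\sum_X e^{-s\,n\cdot P_X/n\cdot v}\,
\big|\langle X|T[Y_v^\dagger Y_n]|0\rangle\big|^2 .\label{S}
\end{align}
Both Wilson lines $Y_v$ and $Y_n$ are outgoing, and colours are summed. The
Laplace transform $S_{\rm dec}$ of the partonic shape function, known at two
loops from Ref.~\cite{bn}, is given by the same expression with the line $Y_v$
incoming.

Let us compare the two functions cut by cut. Purely virtual diagrams are
scaleless. Tree-level currents, for one or two soft partons, are homogeneous of
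degree zero in $v$ and are unchanged by crossing $v\to-v$. The one-loop functions
therefore agree to all orders in $\epsilon$, and so do the double real
contributions at two loops. The single emission probability is in both cases
\begin{equation}
dP_0=\frac{\alpha_sC_F}{\pi}\,\frac{d\omega}{\omega}\,\frac{1-x}{x}\,dx\;
\frac{1}{\Gamma(1-\epsilon)}
\left[\frac{\mu^2e^{\gamma_E}}{4\omega^2x(1-x)}\right]^\epsilon .
\label{P0}
\end{equation}

Only the real-virtual term remains. The one-loop soft current is \cite{bcm}
\begin{equation}
J^{(1)\mu}_a=if_{abc}\sum_{i\ne j}T_i^bT_j^c
\left(\frac{p_i^\mu}{p_i\cdot k}-\frac{p_j^\mu}{p_j\cdot k}\right)g_{ij}.
\end{equation}
For two legs in a colour singlet one has $if_{abc}T_1^bT_2^c=\frac12C_AT_1^a$.
Thus $J^{(1)}=C_A\,g_{12}\,J^{(0)}$, and the real-virtual term is
$2C_A\,{\rm Re}\,g_{12}\;dP_0$. According to eq.~(1) of Ref.~\cite{cm},
\begin{equation}
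{\rm Re}\,g_{12}=-\frac{\alpha_s}{4\pi}\,c_\epsilon
\left(\frac{\mu^2}{4\omega^2x}\right)^{\epsilon}
\bigg[\frac1{\epsilon^2}+\sum_{\ell\ge-1}\epsilon^\ell R^{(\ell)}(x)\bigg],
\end{equation}
where $c_\epsilon=1+O(\epsilon)$ does not depend on the kinematics.

Equation (2) of the same reference relates the case of two outgoing legs to the
one in which $p_j$ is incoming. We take $p_i\propto n$ and $p_j=mv$. The
variables used there then become $\alpha_i=0$, $\alpha_j=x$,
$d_i+d_j=2(1-x)$, $v=v_+=1$, $v_-=0$, and the relation reads
\begin{equation}
R^{(-1)}_{\rm dec}=R^{(-1)}_{\rm frag},\qquad
R^{(0)}_{\rm dec}=R^{(0)}_{\rm frag},\qquad
R^{(1)}_{\rm dec}=R^{(1)}_{\rm frag}+2\pi^2\,\frac{x\ln x}{1-x}.
\label{Rdiff}
\end{equation}
The difference is of order $\epsilon$, but it multiplies the pole of the energy
integral,
\begin{equation}
\int_0^\infty\frac{d\omega}{\omega^{1+4\epsilon}}\,e^{-2s\omega x}
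=\Gamma(-4\epsilon)\,(2sx)^{4\epsilon}.
\end{equation}

The angular integral gives no further pole. It could only come from $x\to0$,
where the gluon is collinear to the outgoing line $Y_n$. In that limit the
current reduces, to all orders in $\epsilon$, to the time-like splitting
amplitude, which is the same in the two problems. Their difference is therefore
suppressed by a power of $x$, and the terms of order $\epsilon^2$ in it can be
dropped. Combining eqs.~(\ref{P0})--(\ref{Rdiff}), we find for the $\alpha_s^2$
term
\begin{equation}
S_{\rm frag}-S_{\rm dec}
=\alpha_s^2C_FC_A\,\lim_{\epsilon\to0}\,\epsilon\,\Gamma(-4\epsilon)
\int_0^1dx\,\ln x
=\frac{C_FC_A}{4}\,\alpha_s^2 .
\label{twoloop}
\end{equation}
This is finite, and the one-loop bare functions coincide. The counterterms are
then the same, and eq.~(\ref{twoloop}) holds for the renormalized functions.

The identity of Refs.~\cite{gardi,neubert} thus holds for the anomalous
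dimensions, but not for the functions themselves. The radiated gluon can
rescatter on a heavy quark which is present in the final state, and crossing does
not preserve this contribution. It has the colour factor $C_FC_A$, and is
invisible in the large-$\beta_0$ limit.

There is an independent check. In Ref.~\cite{neubert} the coefficient $C$ was
obtained by dividing the NNLO result for $D_Q$ by $S_{\rm dec}$. Dividing by
$S_{\rm frag}$ gives instead
\begin{equation}
C=C\big|_{\text{Ref.~\cite{neubert}}}
-4\pi^2C_FC_A\left(\frac{\alpha_s}{4\pi}\right)^2 .
\label{Cnew}
\end{equation}
In Appendix B of Ref.~\cite{fmpy} the two-loop coefficient is written with a
term $-\delta_C\,4\pi^2C_AC_F$, where $\delta_C=0$ is the result of
Ref.~\cite{neubert} and $\delta_C=1$ is that of the direct extraction
\cite{fpy}. Equation (\ref{Cnew}) reproduces the latter in sign and magnitude.

\bigskip
We now turn to the non-perturbative factor. We consider the sum
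${\cal D}_i=\sum_HD_i^H$ over the weakly decaying hadrons containing $Q$,
feed-down included, for $N\ll m/\Lambda$. This part of the analysis is an
effective theory argument, and rests on two standard assumptions.
\begin{itemize}
\item[(A)] Soft factorization. Hadronization takes a time of order $1/\Lambda$,
and partons of energy much larger than $\Lambda$ act on it as Wilson lines.
Quantities determined at shorter times have an operator product expansion.
\item[(B)] Planar factorization. For large $N_c$ at fixed $n_l/N_c$, averages of
products of colour traces factorize up to terms of order $1/N_c^2$ \cite{ven}.
Light quark loops are kept, so that strings can break.
\end{itemize}

Choose a time $t_0$ with $N/m\ll t_0\ll1/\Lambda$, and let $mv$ be the momentum
of $Q$ at that time. The moment is the average of a function
$f(p_H)\propto(n\cdot p_H)^{N-1}$, which we expand as
\begin{equation}
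f(p_H)=f(mv)+(N-1)\,f(mv)\,\frac{n\cdot(p_H-mv)}{m\,n\cdot v}+\dots
\label{expand}
\end{equation}
Terms containing powers of $1/t_0$ cancel in the sum. They are absent in
dimensional regularization, where $1/t_0$ is replaced by an $\overline{MS}$ scale
$\nu$.

The first term of eq.~(\ref{expand}) depends only on the state at time $t_0$,
because the probabilities of all later histories add up to one. This is where the
sum over hadrons is needed. By causality the term probes a region of size $t_0$,
and by (A) its power corrections are given by local gauge invariant operators.
None has dimension one, so the term gives $D_i(N,\mu)$ with no linear correction.

The second term has an explicit factor $1/m$ and can be evaluated in the static
limit. The energy of the hadron is $M_H$, up to $O(\Lambda^2/m)$. Its
three-momentum is the impulse which the quark receives from the colour Lorentz
force. Hence
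\begin{equation}
\langle p_H-mv\rangle^\mu=\bar\Lambda\,v^\mu+I^\mu,\qquad
I^\mu=\int_{t_0}^\infty d\tau\,
\big\langle g_s\,T_Q^a\,G_a^{\mu\rho}(\tau v)\,v_\rho\big\rangle ,
\label{impulse}
\end{equation}
with $\bar\Lambda=\langle M_H\rangle-m$ and $v\cdot I=0$. The averages are taken
in the presence of the Wilson lines of all the other hard partons $j$, including
the line $Y_n$.

In the planar limit the Wilson lines of the amplitude and of its conjugate close
into one trace for each colour dipole, and by (B) the traces factorize. Those
without an insertion are equal to one by unitarity. Only the dipole formed by $Q$
and its colour partner is left. If the partner is massless, with direction
$\hat{\bf u}$, rotational invariance gives
\begin{equation}
{\bf I}=B(\nu)\,\hat{\bf u}.
\label{Bdef}
\end{equation}
A Wilson line does not depend on the energy of its parton, and the static theory
does not contain $m$. The hadronic parameter $B$ therefore depends on $\nu$
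alone. For the same reason the fractions of the hadron species, and with them
$\bar\Lambda$, do not depend on the hard configuration. A massive antiquark can
be the planar colour partner only from order $\alpha_s^2$ on, beyond the accuracy
we need.

Let $\theta_j$ be the angle between the parton $j$ and $n$, and define
\begin{equation}
\kappa=-\frac1{C_F}\sum_{j\neq Q}T_Q\cdot T_j\,\cos\theta_j ,\qquad
K_i(N,\mu,\nu)=\big\langle z^{N-1}\kappa\big\rangle_i ,
\label{K}
\end{equation}
where the average is the perturbative one which gives
$D_i=\langle z^{N-1}\rangle_i$. In the planar limit $-T_Q\cdot T_j/C_F$ is one
for the colour partner and zero for the other partons. Thus
$n\cdot I/n\cdot v=-B\kappa$, and eq.~(\ref{expand}) becomes
\begin{equation}
{\cal D}_i(N,\mu)=D_i(N,\mu)+\frac{N-1}{m}
\Big[\bar\Lambda\,D_i(N,\mu)-B(\nu)\,K_i(N,\mu,\nu)\Big]
+O\Big(\frac{N^2\Lambda^2}{m^2}\Big).
\label{master}
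\end{equation}
The ansatz (\ref{ansatz}) with a constant $a$ amounts to $K_i=D_i$. This would be
true if the colour partner always pointed along $n$.

Equation (\ref{master}) can be tested with a gluon of small mass $\lambda$.
Integrated over time, the retarded field of a source of velocity
$\beta_j\hat{\bf u}_j$ is the Yukawa field of a half line with charge density
$1/\beta_j$. With $V(r)=e^{-\lambda r}/r$ we get
\begin{equation}
{\bf I}=\alpha_s\sum_jT_Q\cdot T_j\,\frac{\hat{\bf u}_j}{\beta_j}
\int_0^\infty dr\,V'(r)\ \longrightarrow\
\alpha_s\lambda\sum_jT_Q\cdot T_j\,\frac{\hat{\bf u}_j}{\beta_j},
\label{onegluon}
\end{equation}
where the arrow selects the term linear in $\lambda$. This is a dipole shift of
the kind found in Ref.~\cite{mmno}, and gives $B=-C_F\alpha_s\lambda$. The self
energy gives $\bar\Lambda=-C_F\alpha_s\lambda/2$. The predicted loss of
light-cone momentum is then $B-\bar\Lambda=-C_F\alpha_s\lambda/2$. It agrees with
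the loss computed directly from real emission,
\begin{equation}
\frac{\langle n\cdot k\rangle}{n\cdot v}
=\frac{\alpha_sC_F}{\pi}\int\frac{{\bf k}^2\,d|{\bf k}|}{{\bf k}^2+\lambda^2}
\ \longrightarrow\ -\frac{C_F\alpha_s\lambda}{2}.
\end{equation}

\bigskip
We next determine the dependence on $\nu$. Lowering $\nu$ resolves a new soft
gluon, which does not change $z$ but can become the colour partner of $Q$. With
transverse polarizations the quark at rest does not radiate, and the current is
\begin{equation}
{\bf J}^a=\sum_{j\ne Q}T_j^a\,{\bf e}_j,\qquad
{\bf e}_j=\frac{\hat{\bf u}_j-c_j\hat{\bf k}}{1-c_j},\qquad
{\bf e}_j^2=\frac{1+c_j}{1-c_j},
\end{equation}
with $c_j=\hat{\bf u}_j\cdot\hat{\bf k}$. The real and virtual corrections change
the average of a colour operator $O$ according to \cite{bms}
\begin{equation}
-\frac{d\langle O\rangle}{d\ln\nu}=\frac{\alpha_s}{\pi}\int\frac{d\Omega_k}{4\pi}
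\Big\langle{\bf J}^a\cdot O'_{ac}\,{\bf J}^c
-\tfrac12\{{\bf J}^a\cdot{\bf J}^a,O\}\Big\rangle ,
\label{evol}
\end{equation}
where $O'$ is the operator in the presence of the new gluon. The Coulomb phases
drop out. Indeed all the lines are outgoing and every pair has unit relative
velocity, so that their sum is proportional to $\sum_{i<j}T_i\cdot T_j$, which is
a number.

Take $O=\sum_jT_Q\cdot T_j\,\hat{\bf u}_j$, so that
$O'_{ac}=O\,\delta_{ac}+if_{abc}T_Q^b\,\hat{\bf k}$. The first part of $O'$
combines with the virtual term into a double commutator,
\begin{equation}
-\tfrac12\big[{\bf J}^a,[{\bf J}^a,O]\big]
=-\frac{C_A}{2}\sum_jT_Q\cdot T_j\;{\bf e}_j^2\,\hat{\bf u}_j .
\end{equation}
In the second part the products of two different legs cancel by the antisymmetry
of $f_{abc}$, leaving
\begin{equation}
if_{abc}\,T_Q^b\;{\bf J}^a\cdot{\bf J}^c\;\hat{\bf k}
=\frac{C_A}{2}\sum_jT_Q\cdot T_j\;{\bf e}_j^2\,\hat{\bf k}.
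\end{equation}
This is the same algebra as in the reggeization of the gluon. The angular integral
of the sum is finite:
\begin{equation}
\int\frac{d\Omega_k}{4\pi}\,{\bf e}_j^2\,(\hat{\bf k}-\hat{\bf u}_j)
=\hat{\bf u}_j\int_{-1}^1\frac{dc}{2}\,\frac{1+c}{1-c}\,(c-1)=-\hat{\bf u}_j .
\end{equation}
So $O$ is an eigenvector of the one-loop evolution, for any number of massless
partons and for any $N_c$. Since $\kappa$ is a component of $-O/C_F$, we have
$dK_i/d\ln\nu=(\alpha_sC_A/2\pi)K_i$. The product $BK_i$ cannot depend on $\nu$,
and therefore
\begin{equation}
\frac{dB}{d\ln\nu}=-\frac{\alpha_sC_A}{2\pi}\,B,\qquad
B(\nu)=B(\nu_0)\left[\frac{\alpha_s(\nu)}{\alpha_s(\nu_0)}\right]^{C_A/\beta_0}.
\label{running}
\end{equation}
Radiation randomizes the direction of the colour partner, and so reduces the mean
drag. The shape function has no such term, because an incoming quark does not
feel the retarded field of the decay products.

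\bigskip
It remains to calculate $K_i$ at order $\alpha_s$. In the quark channel
$\kappa=1$ unless a real gluon is present. When it is, one has
$T_Q\cdot T_g=-C_A/2$ and $T_Q\cdot T_n=C_A/2-C_F$, so that
\begin{equation}
\kappa-1=-\frac{C_A}{C_F}\,x .
\label{kappa}
\end{equation}
Only real emission thus contributes to $K_Q-D_Q$. Its probability is \cite{qc}
\begin{equation}
dP=\frac{\alpha_sC_F}{2\pi}\frac{(\nu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}
\frac{dz\,dk_T^2\,(k_T^2)^{-\epsilon}}{k_T^2+M^2}
\left[\frac{1+z^2}{1-z}-\epsilon(1-z)-\frac{2z(1-z)m^2}{k_T^2+M^2}\right],
\end{equation}
with $M=(1-z)m$. From $2mv\cdot k=(k_T^2+M^2)/[z(1-z)]$ and eq.~(\ref{x}) it
follows that $x=M^2/(k_T^2+M^2)$. In this variable
\begin{equation}
dP=\frac{\alpha_sC_F}{2\pi}\frac{dz}{\Gamma(1-\epsilon)}\frac{dx}{x}
\left[\frac{\nu^2e^{\gamma_E}\,x}{M^2(1-x)}\right]^\epsilon
\left[\frac{2z(1-x)}{1-z}+(1-\epsilon)(1-z)\right].
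\end{equation}
After multiplication by eq.~(\ref{kappa}) the $x$ integral gives two Beta
functions, and
\begin{align}
K_Q-D_Q=-\frac{\alpha_sC_A}{2\pi}&\left(\frac{\nu^2e^{\gamma_E}}{m^2}\right)^\epsilon
(1-\epsilon)\,\Gamma(1+\epsilon)\nonumber\\
&\times\int_0^1\frac{dz\,z^{N-1}}{(1-z)^{2\epsilon}}
\left[\frac{z}{1-z}+1-z\right].
\end{align}
The last integral equals $-1/(2\epsilon)-S_1(N)+1/[N(N+1)]+O(\epsilon)$, where
$S_1(N)=\sum_{\ell=1}^N1/\ell$. The pole is absorbed in the renormalization of
$B$, and we obtain
\begin{align}
K_Q&=D_Q-\frac{\alpha_sC_A}{2\pi}\left[\ln\frac m\nu+\sigma(N)\right],
\label{KQ}\\
\sigma(N)&=\frac12-S_1(N)+\frac1{N(N+1)} .\label{sigma}
\end{align}
The coefficient of $\ln\nu$ agrees with eq.~(\ref{running}).

In the gluon channel the line $Y_n$ is in the adjoint representation, with
$T_Q\cdot T_n=-C_A/2$ and $T_Q\cdot T_{\bar Q}=C_A/2-C_F$. In the planar limit
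the partner of $Q$ is therefore $Y_n$ itself, and
\begin{equation}
K_g=D_g
\label{Kg}
\end{equation}
at order $\alpha_s$.

The non-planar correction to eq.~(\ref{Kg}) can be estimated in the one-gluon
model (\ref{onegluon}), where the antiquark enters $\kappa$ through
$\cos\theta_{\bar Q}/\beta$. Let $y=4m^2/m_{Q\bar Q}^2$, with $0<y<4z(1-z)$. The
splitting probability is
$(\alpha_sT_F/2\pi)\,[z^2+(1-z)^2+y/2]\,dz\,dy/y$. The antiquark has a Lorentz
factor $\gamma=2/y-1$ in the rest frame of $Q$, and
$\gamma(1-\beta\cos\theta_{\bar Q})=(1-z)/z$. Hence
\begin{equation}
\kappa-1=-\frac{\cos\theta_{\bar Q}/\beta-1}{N_c^2-1}
=-\frac1{N_c^2-1}\,\frac{y\,[y-2(1-z)]}{4z(1-y)} .
\end{equation}
Integrating over $y$, with $\xi=2z-1$, we find
\begin{equation}
(K_g-D_g)(z)=\frac{\alpha_sT_F}{2\pi(N_c^2-1)}
\left[\frac{\xi(2+\xi^2)\ln\xi^2}{4(1+\xi)}+\frac{(1-\xi)(3+2\xi+\xi^2)}{8}\right].
\label{nonplanar}
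\end{equation}
The $N=2$ moment of the bracket is $2/15$. For $N_c=3$ this gives
$K_g/D_g-1=1/[20\ln(\mu^2/m^2)]$, a very small correction.

\section{Results}

The functions $S_{\rm frag}$ and $S_{\rm dec}$ have the same anomalous dimension
\cite{gardi}. Their ratio is then independent of $\mu$, and the coupling in
eq.~(\ref{twoloop}) is to be taken at the soft scale $m/\bar N$, with
$\bar N=Ne^{\gamma_E}$. The coupling in eq.~(\ref{Cnew}) is taken at the scale
$m$. If $D_Q^{\rm dec}$ denotes the N$^3$LL initial condition constructed from the
shape function, as in Ref.~\cite{ffkm}, the correct one is
\begin{equation}
D_Q(N,\mu)=D_Q^{\rm dec}(N,\mu)
\left\{1+\frac{C_FC_A}{4}\Big[\alpha_s^2(m/\bar N)-\alpha_s^2(m)\Big]\right\}.
\label{n3ll}
\end{equation}
The new factor starts with $\beta_0C_FC_A\,\alpha_s^3\ln\bar N/(4\pi)$, so that
it could not be detected by a comparison with the NNLO result. It is not
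negligible, since $C_FC_A/4=1$. For bottom, with $\alpha_s(m_b)=0.22$ and
$\alpha_s=0.35$ at a soft scale of 1.5 GeV, it amounts to 7\%.

For the power correction we start the evolution at $\mu=m$. By eqs.~(\ref{Dg})
and (\ref{Kg}), only the quark components of $D_i$ and $K_i$ are then non-zero at
NLO. Since ${\cal D}_i$ and $D_i$ obey the same DGLAP equations, their ratio is
the same for all partons and at all scales. Using eqs.~(\ref{master}),
(\ref{running}) and (\ref{KQ}) we arrive at
\begin{equation}
\begin{gathered}
{\cal D}_i(N,\mu)=D_i(N,\mu)\,D_{np}(N),\\[2mm]
D_{np}(N)=1-\frac{N-1}{m}\Big[B\big(m\,e^{\sigma(N)}\big)-\bar\Lambda\Big],
\end{gathered}
\label{final}
\end{equation}
where $B$ runs according to eq.~(\ref{running}). This expression is exact in $N$
through order $\alpha_s\Lambda/m$, in the planar limit.

It also resums the leading logarithms of $N$ in the power correction. At large
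$N$ the operator $\kappa$ is sensitive only to soft gluons, and the coefficient
$C$ of eq.~(\ref{fact}) cancels in $K_Q/D_Q$. The ratio depends only on
$\alpha_s(\nu)$ and $m/(N\nu)$, and has no large logarithm at
$\nu=me^{\sigma(N)}\simeq\sqrt e\,m/\bar N$.

Three consequences follow. First, the independence of the parent parton, which
was postulated in Ref.~\cite{cgrt}, is obtained at this accuracy. Equation
(\ref{nonplanar}) indicates that it is not exact beyond the planar limit.

Second, the power correction does not scale as $1/m$. Let us define
\begin{equation}
B_N(m)=\bar\Lambda+\frac{m\,[1-D_{np}(N)]}{N-1},
\end{equation}
which is a constant in the treatments of Refs.~\cite{jr,renormalon}. We find
instead, with no free parameter,
\begin{equation}
\frac{B_N(m_b)}{B_N(m_c)}=\left[\frac{\alpha_s(m_b)}{\alpha_s(m_c)}\right]^{9/25},
\qquad
\frac{B_N(m)}{B_2(m)}=1+\frac{\alpha_s(m)C_A}{2\pi}\big[\sigma(2)-\sigma(N)\big].
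\label{ratios}
\end{equation}
The first relation holds to leading logarithmic accuracy, with four flavours
between the two masses. It gives $0.85$ for the couplings quoted above. The
second is evaluated in Table \ref{table1}. A quark spectrum falling as $p_T^{-N}$
is converted into the hadron spectrum by the factor $D_{np}(N)$, so these moments
are the ones needed at hadron colliders.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline\hline
$N$ & $\sigma(N)$ & $B_N/B_2$, $\alpha_s=0.35$ & $B_N/B_2$, $\alpha_s=0.22$\\
\hline
2 & $-5/6$ & 1 & 1\\
3 & $-5/4$ & 1.07 & 1.04\\
4 & $-23/15$ & 1.12 & 1.07\\
5 & $-7/4$ & 1.15 & 1.10\\
\hline
\end{tabular}
\end{center}
\caption{\label{table1}\small Dependence of the linear power correction on the
moment, from eq.~(\protect\ref{ratios}). The two couplings are representative of
charm and bottom.}
\end{table}

Third, the non-perturbative function is not confined to the region
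$1-z\sim\Lambda/m$. Equation (\ref{KQ}) corresponds to
$K_Q-D_Q=-(\alpha_sC_A/2\pi)\,[1/(1-z)-z]$ for $z<1$, and multiplication of the
moments by $N-1$ corresponds to the operation $-(d/dz)\,z$. For
$1-z\gg\Lambda/m$ we thus find the tail
\begin{equation}
D_{np}(z)=-\frac{\alpha_sC_A}{2\pi}\,\frac Bm\left[\frac1{(1-z)^2}-2z\right].
\label{tail}
\end{equation}
Fits give $D_{np}(2)<1$, which requires $B>\bar\Lambda>0$. The tail is then
negative, and cannot be described by a positive form such as
$z^\beta(1-z)^\alpha$.

The two parts of our analysis have a different status. Equations
(\ref{twoloop}), (\ref{Cnew}) and (\ref{n3ll}) are perturbative results, valid
for any $N_c$. Equation (\ref{final}) depends on the assumptions (A) and (B). At
finite $N_c$ the impulse may contain correlations of three or more Wilson lines,
which are suppressed by $1/N_c^2$ and need not run with the same exponent.
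Moreover $B$ and $\bar\Lambda$, like any parameters of order $\Lambda$, are
defined together with a prescription for summing the series of $D_i$. The same
prescription must be used on both sides of eq.~(\ref{ratios}).

Further limitations concern the comparison with data, which we have not
attempted. Our formula describes the sum over hadron species. For degenerate
light flavours and without baryons it applies to each ground state meson up to a
constant, but flavour breaking and the difference between $D$ and $D^*$ involve
further parameters. Terms of order $N^2\Lambda^2/m^2$ are not included. They will
be sizeable for charm, where the $D^0$ parameters of Ref.~\cite{cgrt} correspond
to $1-D_{np}(2)\simeq0.3$. The lowest moments of the bottom spectrum should
provide the cleanest test.

In summary, we have obtained the two-loop soft factor of heavy quark
fragmentation, and shown that it differs from the $B$ decay shape function by the
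amount needed to reconcile the existing determinations of the matching
coefficient. We have also replaced the constant in the leading power correction
by a running parameter, whose anomalous dimension and one-loop coefficient
functions have been calculated. Both improvements can be included in existing
sets of FFs as multiplicative factors in moment space.

\end{document}
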